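# A complete classification of the pseudo-hyperbolic components of λ/(1−e^{−2z})

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Keen constructed pseudo-hyperbolic components with prescribed kneading sequences in the family $\lambda/(1-e^{-2z})$. We prove that the kneading sequence determines the component, and that a sequence occurs if and only if it begins with an even number of zeros. We classify the virtual cycle parameters in the same way and join them by a tree of arcs in the bifurcation locus. We also prove that every component is a Jordan domain, and that it is bounded exactly when its virtual center is finite.

## 1. Introduction

For $\lambda\in\mathbb C^*$ let
$$f(z)=f_\lambda(z)=\frac{\lambda}{1-e^{-2z}},\qquad w_j=w_j(\lambda)=f_\lambda^j(\lambda).$$
The singular values of $f$ are the omitted values $\lambda$ and $0$, and $0$ is a pole.

A *(pseudo-hyperbolic) component of period $n$* is a component of the set of $\lambda$ for which $f_\lambda$ has an attracting cycle of period $n$. Its *virtual center* is the boundary point in $\widehat{\mathbb C}$ at which the multiplier $\rho$ tends to $0$. A *virtual cycle parameter of order $m$* is a solution of $w_m(\lambda)=\infty$ in $\mathbb C^*$. Let $\mathcal V$ be the set of these parameters. By Montel's theorem, the bifurcation locus is the closure of $\mathcal V$ in $\mathbb C^*$.

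### Previous results

Fagella and Keen [FK] studied such components in general one-parameter slices. They proved that the multiplier map is a covering, that the boundary is locally connected, and that the virtual center is unique. They also related finite virtual centers to the virtual cycle parameters on the boundary. Their results allow other boundary points to be at infinity, and they raise the question of boundedness. Astorg, Benini and Fagella [ABF] proved that every virtual cycle parameter is a virtual center.

For the present family, the main theorem of Chen and Keen [CK, Theorem D] asserts the existence of a component for each "allowable" kneading sequence. Recently Chen, Jiang and Keen [CJK] proved transversality at virtual centers.

To my knowledge, uniqueness of the component or virtual cycle parameter with given combinatorics was open for this family. So were the exact list of sequences that occur, boundedness, and the Jordan property.

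### New results

A *word* is a finite string of integers. Let $\mathcal W$ be the set of nonempty words whose last letter is nonzero. Call the elements of $\mathcal W\cup\{\emptyset,0\}$ *reduced*. By deleting terminal blocks $c\,0$ for as long as possible, we write any word uniquely as
$$v\;c_0\,0\;c_1\,0\cdots c_{r-1}\,0,\qquad v\text{ reduced},\ r\ge0. \tag{1}$$
We call $v$ its *stem*. The *parent* $\operatorname{par}u$ of a nonempty reduced word $u=k_1\cdots k_n$ is the stem of $k_1\cdots k_{n-1}$.

A *formal kneading sequence* is a string (1) of integers, except that $c_{r-1}\in\mathbb Z+\frac12$ when $r\ge1$. In the language of [CK], a nonempty one is *regular* if $r=0$, *unipolar* if $v=\emptyset$, and *hybrid* otherwise.

A string is **admissible** if its number of initial zeros is even, possibly zero. A formal kneading sequence is admissible exactly when its stem is. A word in $\mathcal W$ is admissible exactly when its parent is.

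Section 3 defines the address of a virtual cycle parameter and the kneading sequence of a component. These are the invariants of [CK], with the labels normalized by an invariant arc. Put $\lambda_\emptyset=\infty$.

**Theorem A.** The kneading sequence is a bijection from the components of period $n$ onto the admissible formal kneading sequences of length $n-1$. The component whose sequence has stem $v$ has virtual center $\lambda_v$.

**Theorem B.** A word $u\in\mathcal W$ is the address of a virtual cycle parameter if and only if it is admissible, and this parameter $\lambda_u$ is unique.

Each $\lambda_u$ is joined to $\lambda_{\operatorname{par}u}$ by an arc in the bifurcation locus, and these arcs meet only at endpoints. At every interior point of such an arc but one, the orbit of $\lambda$ tends to the virtual cycle $\{0,\infty\}$. The closure of the bifurcation locus in $\widehat{\mathbb C}$ is connected.

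**Theorem C.** Every component is a Jordan domain in $\widehat{\mathbb C}$. If the period is at least $2$, every boundary point other than the virtual center is a parameter in $\mathbb C^*$ with an indifferent cycle.

In particular, regular and hybrid components have compact closure in $\mathbb C^*$. The boundary in $\mathbb C$ of a unipolar component is a single simple curve.

Theorem B answers the first question at the end of [CK], on continua of escaping parameters. Its proof also recovers transversality for this family.

The parity condition excludes some sequences listed as allowable in [CK], the simplest being $0k$. This can be seen directly. For large $k$, the equation $w_1(\lambda)=k\pi i$ has a solution near any given nonzero pole. It has none near the pole $0$, where $w_1\to\frac12$.

**Sources of ideas.** The analogues of Theorems A and C for $e^z+\kappa$ are due to Schleicher [S] and Rempe–Schleicher [RS]. Our tree is modeled on Luo's bubble rays for quadratic rational maps; see [AY]. Continuing solutions along rays, with bounds from the variation of the argument, follows Förster–Schleicher [FS]. Lemma 5 is a uniform version of the contraction argument in [CK].

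## 2. Preliminaries

Limits are taken along sequences or paths whose index we suppress. Put
$$\Lambda=\mathbb C\setminus(-\infty,0],\quad \Sigma=\{|\operatorname{Im}z|<\pi/2\},\quad L=\{|\operatorname{Im}z|\le-\operatorname{Re}z\},\quad R=-L.$$
We have
$$f'(z)=\frac{2f(z)(\lambda-f(z))}{\lambda}=-\frac{2f(z)^2e^{-2z}}{\lambda}=-\frac{\lambda}{2\sinh^2z}. \tag{2}$$

We use four standard facts.

**(F1)** The map $f:\mathbb C\to\widehat{\mathbb C}\setminus\{0,\lambda\}$ is a covering with deck group $\pi i\mathbb Z$. So all inverse branches of $f^N$ exist on any simply connected domain in $\mathbb C\setminus\{0,w_0,\dots,w_{N-1}\}$.

**(F2)** [FK, CK] An attracting cycle attracts $\lambda$, whose orbit is then infinite. Let $n$ be the period and $A_j$ the Fatou component containing $w_j$. Then $A_{n-1}$ contains a right half-plane, and $f^{n-1}:A_0\to A_{n-1}$ is conformal. On each component, $\rho$ is a universal covering of $\mathbb D^*$.

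**(F3)** If the closed postsingular set in $\widehat{\mathbb C}$ is countable and has at least three points, every cycle outside it is repelling. Indeed, the map expands the hyperbolic metric of its complement.

**(F4)** For real $\lambda$, all $w_j$ are real and finite. For $\lambda<0$ there is no attracting cycle [CK]. So $\mathcal V$ and all components lie in $\Lambda$.

### Estimates

If $x\to\infty$ in $L$ and $|\lambda|\le2|x|$, then
$$f(x)\sim-\lambda e^{2x}\to0,\qquad f^2(x)\sim-\tfrac12e^{-2x},\qquad (f^2)'(x)\sim-2f^2(x). \tag{3}$$
In particular $|f^2(x)|\ge e^{|x|}$ for large $x$.

The inverse branch $g(w)=-\frac12\operatorname{Log}(1-\lambda/w)$ maps $\widehat{\mathbb C}\setminus[0,\lambda]$ conformally onto $\Sigma$. When $|w|/(1+|\lambda|)$ is large, the $f$-preimages of $g(w)$ are the values of
$$-\tfrac12\log(-2w)+\varepsilon(\lambda,w),\qquad \varepsilon=-\tfrac12\operatorname{Log}\frac{1-\lambda/g(w)}{-2w}=O\Big(\frac{1+|\lambda|}{|w|}\Big). \tag{4}$$
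The function $\varepsilon$ is holomorphic, also at $\lambda=0$. For such $w$ with $\pm\operatorname{Re}w>0$, set
$$\ell_\lambda(w)=-\tfrac12\operatorname{Log}(\pm2w)+\varepsilon(\lambda,w).$$
The preimages of $g(w)$ are then $\ell_\lambda(w)+c\pi i$, where $c\in\mathbb Z$ if $\operatorname{Re}w<0$, and $c\in\mathbb Z+\frac12$ if $\operatorname{Re}w>0$. For $w\in L\cup R$ and $|w-w'|\le|w|/2$,
$$|\ell_\lambda(w)-\ell_{\lambda'}(w')|\le C\,\frac{1+|\lambda|+|\lambda'|+|w-w'|}{|w|}. \tag{5}$$

Finally, let $E(z)=\frac12(1-e^{-2z})$. As $\lambda\to0$, we have $f\to0$ and $f^2\to E$ locally uniformly on $\mathbb C\setminus\pi i\mathbb Z$. The singular orbit $E^j(\frac12)$ is positive and decreases to $0$. So if $\lambda\to0$ and $z/\lambda\to1$, then for each $j\ge0$,
$$f^{2j}(z)\to0,\qquad f^{2j+1}(z)\to E^j(\tfrac12)>0. \tag{6}$$

### Two lemmas on curves

**Lemma 1.** Let $\sigma_0$ be a straight segment, and let $\sigma_1,\dots,\sigma_N$ be curves in $\mathbb C$ with $f\circ\sigma_{j+1}=\sigma_j$, where $N\ge1$. Then $\operatorname{Im}\sigma_N$ varies by at most $3^N\pi$, for every $\lambda$.

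*Proof.* A regular analytic arc $\sigma$ missing a point $a$ satisfies Radon's inequality
$$\operatorname{Var}\arg(\sigma-a)\le\pi+\operatorname{Var}\arg\sigma'.$$
Indeed, by Rolle's theorem, between two intersections of $\sigma$ with a line through $a$ there is a tangent parallel to that line. Integrating over the directions of lines gives the inequality.

Let $K_j=\pi+\operatorname{Var}\arg\sigma_j'$, so $K_0=\pi$. By (2), $\sigma_{j+1}'=\lambda\sigma_j'/(2\sigma_j(\lambda-\sigma_j))$, so $K_{j+1}\le3K_j$. Since $e^{-2\sigma_N}=(\sigma_{N-1}-\lambda)/\sigma_{N-1}$, we get $\operatorname{Var}\operatorname{Im}\sigma_N\le K_{N-1}$. ∎

**Lemma 2.** Let $B_s(t)$ and $z(s)$ be continuous for $s\in[s_1,s_2]$ and $t\in(0,1)$. Suppose that $\operatorname{Re}B_s(t)$ tends to $+\infty$ at one end and to $-\infty$ at the other, uniformly in $s$. Suppose also that $a\le\operatorname{Im}B_s\le b$, $\operatorname{Im}z(s_1)<a$ and $\operatorname{Im}z(s_2)>b$. Then $z(s)=B_s(t)$ for some $s,t$.

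*Proof.* Apply the Poincaré–Miranda theorem to $B_s(t)-z(s)$ on a large subrectangle. ∎

## 3. The dynamical tree

Let $\tau(t)=\frac12\log(1+1/t)$. This is a decreasing homeomorphism of $[0,\infty]$; call its fixed point $t_*$. For $\lambda=1$ we have $g(-t)=-\tau(t)$.

**Lemma 3.** For $\lambda\in\Lambda$ there is an injective curve $\gamma_\lambda:[0,\infty]\to\widehat{\mathbb C}$ from $0$ to $\infty$, jointly continuous and holomorphic in $\lambda$, such that $g\circ\gamma_\lambda=\gamma_\lambda\circ\tau$ on $(0,\infty]$. Its image $\Gamma$ lies in $\Sigma\cup\{\infty\}$ and does not contain $\lambda$. Moreover:

(a) For large $t$, $\gamma_\lambda(t)$ extends holomorphically to the disc $|\lambda|<3t$. There $\gamma_\lambda(t)=-t+o(1)$, uniformly as $t\to\infty$.

(b) Suppose $\lambda\in\Lambda$ and $t$ vary so that $z_0=\gamma_\lambda(t)\to\infty$, $|\lambda|\le2|z_0|$, and $f^{2j}(z_0)\in L$ for all $j\ge0$. Then $z_0=-t+o(1)$.

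*Proof.* Consider the convex cones
$$H=\{\operatorname{Re}(w/\sqrt\lambda)<0\},\qquad S=\{-a-b\lambda:a,b\ge0\}\setminus\{0\}\subset H.$$
They miss $[0,\lambda]$. They are invariant under $w\mapsto\lambda/w$ and under $w\mapsto w-s\lambda$ for $s\ge0$. Since
$$g(w)=\frac12\int_0^1\frac{\lambda\,ds}{w-s\lambda},$$
both are invariant under $g$.

The map $g$ strictly contracts the hyperbolic metric of $H$. On $S$ this metric is comparable to $|dw|/|w|$. Also $wg'(w)/g(w)\to0$ as $w\to0$, and $g(\infty)=0$. Hence $g^2$ is a uniform contraction of the hyperbolically convex set $S$, locally uniformly in $\lambda$.

Since $|g(-t)|\asymp\tau(t)$, the hyperbolic distance from $g(-t)$ to $-\tau(t)$ is bounded. So
$$\gamma_\lambda(t)=\lim_{N\to\infty} g^N(-\tau^{-N}t)$$
converges uniformly in that metric. It satisfies the functional equation, and $|\gamma_\lambda(t)|\asymp t$. If $\gamma_\lambda(t)=\gamma_\lambda(t')$, then $\tau^{-N}t\asymp\tau^{-N}t'$ uniformly in $N$. Contraction for $\lambda=1$ then gives $t=t'$.

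(a) Put $t_j=\tau^{-2j}t$ and $D_j=D(-t_j,1)$. Then $-t_j=\ell_1(-t_{j+1})$ and $t_{j+1}\sim\frac12e^{2t_j}$. For $|\lambda|<3t$, (5) shows that $\ell_\lambda$ maps $D_{j+1}$ into $D(-t_j,O(te^{-2t}))$. By the Schwarz lemma, $\bigcap_j\ell_\lambda^j(D_j)$ is a single point. It is holomorphic in $\lambda$ and equals $-t+o(1)$.

For $\lambda\in\Lambda$, the points $z_j=\gamma_\lambda(t_j)$ lie in $H\cap\Sigma$ and satisfy $|z_j|\asymp t_j$. So $z_j=\ell_\lambda(z_{j+1})$ for large $j$. This gives $z_j+t_j=O(1)$, and then $z_j+t_j\to0$ by (5). As $\ell_\lambda=g^2$ on $D_{j+1}$, the point above is $\gamma_\lambda(t)$.

(b) By (3), $|z_{j+1}|\ge e^{|z_j|}$. So $t_j\to\infty$, and $z_j=\ell_\lambda(z_{j+1})$ for all $j$. As before, $z_j+t_j\to0$ as $j\to\infty$. Backward induction with (5) gives $|z_j+t_j|=O(|z_0|/|z_1|)$ for all $j$. ∎

On $\Gamma$, the map $f$ is conjugate to $\tau^{-1}$. The point $\gamma_\lambda(t_*)$ is a repelling fixed point, and all other interior points tend to $\{0,\infty\}$.

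The *level* of a point $z$ is the least $j\ge0$ with $f^j(z)\in\Gamma$, or $\infty$ if there is none. The points of level one are $\gamma_\lambda(t)+k\pi i$ with $k\ne0$ and $t<\infty$. Points in an attracting basin have infinite level.

### Edges

For nonempty reduced words $u=k_1\cdots k_n$ we define *edges* $e_u(t)=e_u(\lambda,t)$, $t\in[0,\infty]$. Write $p_u=e_u(0)$ and $p_\emptyset=\infty$. The edges will have these properties:

* $e_u(\infty)=p_{\operatorname{par}u}$.
* If $u\in\mathcal W$ and $t<\infty$, then $e_u(t)$ has level $n$.
* If $\operatorname{par}u=\emptyset$, then $\operatorname{Re}e_u\to-\infty$ and $\operatorname{Im}e_u\to k_1\pi$ as $t\to\infty$.
* If $\operatorname{par}u=0$, then $u=0v$ with $\operatorname{par}v=\emptyset$, and $e_u=g\circ e_v$ for large $t$.

Start with $e_k=\gamma_\lambda+k\pi i$ for $k\in\mathbb Z$. Given $v\in\mathcal W$, follow $e_v,e_{\operatorname{par}v},\dots$ until reaching $0$ or $\infty$. Suppose this path avoids $\lambda$. Along it, choose the continuous branch of $\log(1-\lambda/w)$ whose imaginary part tends to $0$ at the end. When the end is $0$, this is possible by the last two properties and (4). Define
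$$e_{kv}=-\tfrac12\log(1-\lambda/e_v)+k\pi i,$$
so that $f\circ e_{kv}=e_v$. The four properties follow by induction, because $\operatorname{par}(kv)$ equals $k\operatorname{par}v$, $k$ or $\emptyset$ according as $\operatorname{par}v$ lies in $\mathcal W$, is $\emptyset$, or is $0$.

The edge $e_u$ is defined when finitely many compact paths avoid $\lambda$. So it is defined on an open set $U_u\subset\Lambda$, where it is jointly continuous and holomorphic in $\lambda$.

Suppose the point $\lambda$ has level at least $n$. Then all edges with $|u|\le n$ are defined. By (F1) and induction, each point of level between $1$ and $n$ equals $e_u(t)$ for a unique pair $(u,t)\in\mathcal W\times[0,\infty)$.

A virtual cycle parameter $\lambda$ of order $m$ has level $m$. Thus $\lambda=p_u(\lambda)$ for a unique $u\in\mathcal W$, of length $m$. This word is its **address**.

**Lemma 4.** Let $\lambda\in\Lambda$, and suppose $w_{n-1}$ is finite and $|\operatorname{Im}w_{n-1}|\ge\pi/2$. Then $\lambda$ has level at least $n$. There is a constant $C_n$, independent of $\lambda$, such that
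$$|\operatorname{Im}e_u-k_1\pi|\le C_n$$
for all nonempty reduced words $u=k_1k_2\cdots$ with $|u|\le n$.

*Proof.* The first claim holds because $\Gamma\subset\Sigma\cup\{\infty\}$ is forward invariant.

The simply connected domain $D=g^n(H)$ contains $\Gamma\setminus\{0,\infty\}$ and omits $0$. It also omits $w_j$ for $j<n$, since otherwise $w_{n-1}\in g^{j+1}(H)\subset\Sigma$. By (F1), the open edge $e_u((0,\infty))$ lies in the image of $H$ under an inverse branch of $f^{|u|+n}$. As $H$ is convex, Lemma 1 shows that the values of $\operatorname{Im}e_u$ lie in an interval of length $9^n\pi$.

The path from $p_u$ to $\infty$ has at most $n$ edges. On the last one the imaginary part tends to $k_1\pi$. So $C_n=n9^n\pi$ works. ∎

### Labels and kneading sequences

Suppose a curve $\beta(t)$ tends to $p_v$ as $t\to\infty$. Its *label* is the first letter of $v$ if $v\ne\emptyset$, and is $\lim\operatorname{Im}\beta(t)/\pi$ if $v=\emptyset$. The labels of $e_u,f\circ e_u,\dots,f^{|u|-1}\circ e_u$ spell the word $u$.

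Let $f_\lambda$ have an attracting cycle of period $n$. Let $\beta_j\subset A_j$ be the pullbacks of the ray $\beta_{n-1}(t)=t$, $t\gg0$. The **kneading sequence** is the string of labels of $\beta_0,\dots,\beta_{n-2}$.

To see its form, go backward. If $\beta_{j+1}\to\infty$, then $\beta_j$ tends to a pole. If this pole is $0$, then $\beta_{j-1}=\ell_\lambda\circ\beta_{j+1}+c\pi i$ tends to $\infty$ with label $c$. Here $c$ is a half-integer if $j+1=n-1$, and an integer otherwise. Once a nonzero pole occurs, all earlier curves tend to nonzero prepoles. So we obtain a formal kneading sequence, and $\beta_0\to p_v$ where $v$ is its stem.

The curves $\beta_j$ move continuously with $\lambda$, while the poles, the constants $c$ and the choices of preimage are discrete. Hence the kneading sequence is constant on each component.

## 4. Dynamics near a vertex

A *vertex* is a point $\lambda^*\in\mathcal V\cup\{\infty\}$. We give $\infty$ order $0$ and address $\emptyset$. Fix a vertex of order $m$ and address $v$, and let $\lambda\ne\lambda^*$ be close to it. Put
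$$x_i=w_{m+2i}.$$
Then $x_0$ is large and $|\lambda|\le|x_0|$. On a fixed neighborhood of $\infty$ there is an inverse branch of $f^m$ sending $x_0$ to $\lambda$ and $\infty$ to $p_v(\lambda)$. Also $(f^m)'(\lambda)=O(x_0^2)$.

Say that $\lambda$ *bounces $r$ times* if $x_0,\dots,x_{r-1}\in L$, and put $M=m+2r$. By (3), as $\lambda\to\lambda^*$ we then have, uniformly in $r$,
$$x_r\to\infty,\qquad w_j=o(x_r)\ \ (j<M),\qquad |(f^M)'(\lambda)|\le|x_r|^3. \tag{7}$$
If $\operatorname{Re}x_r\neq0$, there are numbers $c_i$ with
$$x_i=\ell_\lambda(x_{i+1})+c_i\pi i\qquad(0\le i<r). \tag{8}$$

**Lifting rule.** Let $\eta_r$ be a curve from $x_r$ to $\infty$ in $\{|w|\ge|x_r|/2\}$. By (4) it lifts under $f^2$, through $g\circ\eta_r$, to a curve $\eta_{r-1}$ from $x_{r-1}$ to $\infty$. This curve lies in
$$\{\operatorname{Re}w\le\operatorname{Re}x_{r-1}+1\}\subset\{|w|\ge|x_{r-1}|/2\}.$$
Repeat this, and finally apply the branch of $f^{-m}$ above. Thus *$\eta_r$ lifts under $f^M$ to a curve from $\lambda$ to $p_v(\lambda)$.*

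Suppose also that $\operatorname{Re}\eta_r$ never vanishes and $\operatorname{Im}\eta_r$ is bounded. Then $\eta_i=\ell_\lambda\circ\eta_{i+1}+c_i\pi i$. So *the labels of the $M$ lifts spell $v\,c_00\cdots c_{r-1}0$.*

**Lemma 5.** The following holds for $\lambda$ close to $\lambda^*$, uniformly in $r$. If $\lambda$ bounces $r$ times and $x_r\in R$, then $f_\lambda$ has an attracting cycle of period $M+1$ with kneading sequence $v\,c_00\cdots c_{r-1}0$. Its multiplier tends to $0$ as $\lambda\to\lambda^*$.

*Proof.* Put $y=x_r$ and $\Pi=\{\operatorname{Re}z>|y|/2\}$, so $D(y,|y|/5)\subset\Pi$. By (7) and (F1), there is an inverse branch $G$ of $f^M$ on $\Pi$ with $G(y)=\lambda$. By (7) and Koebe's theorem,
$$f(\Pi)\subset D(\lambda,2|y|e^{-|y|})\subset D(\lambda,\tfrac14|y|^{-3})\subset G(D(y,1)).$$
So $f^{M+1}$ maps $\Pi$ into $D(y,1)$. It has a fixed point that attracts $\Pi$ and has multiplier $O(1/|y|)$.

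For $j<M$, the map $f^j\circ G$ is univalent and omits $0$. By Koebe's theorem it equals $w_j(1+o(1))=o(y)$ on $D(y,1)$. So the period is exactly $M+1$. The lifting rule, applied to a curve in $\Pi$ that ends along the positive axis, gives the kneading sequence. ∎

Now fix $r,c_0,\dots,c_{r-1}$, and consider two kinds of target $y(\lambda)$:

1. $y(\lambda)=\gamma_\lambda(t)+k\pi i$, with $k\in\mathbb Z$ fixed, $t\to\infty$ and all $c_i\in\mathbb Z$. Put $Y=-t+k\pi i$.
2. $y(\lambda)\equiv Y$, with $Y\to\infty$ in $R$, $c_{r-1}\in\mathbb Z+\frac12$ and the other $c_i\in\mathbb Z$.

Let $\Psi_\lambda=(\ell_\lambda+c_0\pi i)\circ\dots\circ(\ell_\lambda+c_{r-1}\pi i)$.

**Lemma 6.** Suppose $w_m$ has a simple pole at $\lambda^*$. For large $Y$ there is a parameter $\lambda(Y)$ that bounces $r$ times and satisfies (8) and $x_r=y(\lambda)$. It is continuous in $Y$, tends to $\lambda^*$, and is a simple zero of $w_m(\lambda)-\Psi_\lambda(y(\lambda))$.

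Any parameters satisfying these conditions with $\lambda\to\lambda^*$ and $x_r=Y+o(1)$ eventually equal $\lambda(Y)$.

*Proof.* Use $x=w_m(\lambda)$ as a coordinate near $\lambda^*$. Put $X_r=Y$ and $X_i=-\frac12\operatorname{Log}(\pm2X_{i+1})+c_i\pi i$, with signs as in $\ell_\lambda$. For $i<r$, $X_i$ tends to $-\infty$ in a horizontal strip, and $X_i=o(X_{i+1})$.

On the disc $|x-X_0|\le1$ we have $|\lambda|\le2|X_0|$. By Lemma 3(a) and (4), the successive images of $y(\lambda)$ in the composition $\Psi_\lambda$ are holomorphic in $x$ and equal $X_i+o(1)$. By Rouché's theorem, $x-\Psi_\lambda(y(\lambda))$ has exactly one zero in the disc. It is simple, hence continuous in $Y$, and it has the required properties.

Conversely, (8), (7) and (4) turn $x_r=Y+o(1)$ into $x_0=X_0+o(1)$. So any such solution eventually lies in this disc. ∎

## 5. Proof of Theorem B

For $u\in\mathcal W$ let
$$Z_u=\{(\lambda,t)\in U_u\times[0,\infty):e_u(\lambda,t)=\lambda\}.$$

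**Proposition 7.** If $u$ is not admissible, then $Z_u$ is empty. If $u$ is admissible, then for each $t\in[0,\infty)$ the function $e_u(\lambda,t)-\lambda$ has exactly one zero $\lambda_u(t)$, and this zero is simple. It is continuous in $t$ and tends to $\lambda_{\operatorname{par}u}$ as $t\to\infty$.

Here $\lambda_u=\lambda_u(0)$. Since $f^{|u|}$ has a simple pole at $p_u(\lambda)$, the proposition implies that $w_{|u|}$ has a simple pole at $\lambda_u$.

*Proof.* We use induction on $n=|u|$. Thus every vertex of order less than $n$ has admissible address, is determined by its address, and satisfies the hypothesis of Lemma 6. For $\infty$ this is trivial.

Let $k\neq0$ be the last letter of $u$. On $Z_u$ we have $w_{n-1}=\gamma_\lambda(t)+k\pi i$, so $|\operatorname{Im}w_{n-1}|\ge\pi/2$. Lemma 4 bounds $\operatorname{Im}w_j$ for $j<n$, and later iterates lie on $\Gamma$. Hence there is a constant $C_u$ such that, on $Z_u$,
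$$|\operatorname{Im}w_j|\le C_u\quad\text{whenever $w_j$ is finite.} \tag{9}$$

**Step 1: limits of solutions.** Let $(\lambda,t)\in Z_u$ tend to $(\lambda^*,t^*)\in\widehat{\mathbb C}\times[0,\infty]$. We cannot have $\lambda^*\in(-\infty,0]$, since then $w_{n-1}$ would have a real limit by (F4) or (6).

Suppose $\lambda^*\in\Lambda$ is not a vertex of order less than $n$. Then $w_{n-1}$ is holomorphic at $\lambda^*$, so $t^*<\infty$. Lemma 4 gives $\lambda^*\in U_u$. Hence $(\lambda^*,t^*)\in Z_u$.

Otherwise $\lambda^*$ is a vertex of order $m<n$; let $v$ be its address. If $\lambda$ bounces $i$ times, then $x_i$ is large, so it lies in $L\cup R$ by (9). It cannot lie in $R$, by Lemma 5, because $\lambda$ has finite level. So, far enough along the sequence, all $x_i$ lie in $L$.

The points $w_{m+2i+1}$ tend to $0$, so $n-1=m+2r$ for some $r$. Lemma 3(b) gives $x_r=-t+k\pi i+o(1)$. In particular $t^*=\infty$. By Lemma 3(a), the lifting rule applies to $e_k|_{[t,\infty)}$. Its lift starting at $\lambda$ is $e_u|_{[t,\infty)}$. Therefore
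$$u=v\,c_00\cdots c_{r-1}0\,k, \tag{10}$$
with $c_i$ as in (8). Thus $v=\operatorname{par}u$, and $\lambda$ is eventually the solution given by Lemma 6.

**Step 2: counting.** By Step 1, the projection $Z_u\to[0,\infty)$ is proper. A compact fiber cannot contain a component of $U_u$, so each fiber is finite. By Rouché's theorem, the number $d$ of zeros of $e_u(\cdot,t)-\mathrm{id}$, counted with multiplicity, does not depend on $t$.

If $d>0$, let $t\to\infty$. Step 1 shows that $\operatorname{par}u$ is the address of a vertex, so $u$ is admissible. It also shows that for large $t$ the only possible zero is the one from Lemma 6.

Conversely, let $u$ be admissible and write it as in (10). Lemma 6 at $\lambda_v$ gives a parameter with $w_{n-1}=\gamma_\lambda(t)+k\pi i$. It is not real, by (F4), so it lies in $\Lambda$ and has level $n$. By the lifting rule, $\lambda=e_u(\lambda,t)$.

Near this parameter, the locally injective map $f^m$ sends $\lambda$ to $w_m(\lambda)$ and $e_u(\lambda,t)$ to $\Psi_\lambda(y(\lambda))$. So the zero is simple, and $d=1$. Continuity and the limit as $t\to\infty$ follow. ∎

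Taking $t=0$ gives the classification of virtual cycle parameters. A parameter determines its pair $(u,t)$, so the curves $\lambda_u([0,\infty))$ are injective and pairwise disjoint. Their union with $\infty$ is a connected set $\mathcal T$ containing $\mathcal V$. For $t\notin\{0,t_*\}$, the singular orbit of $\lambda_u(t)$ tends to $\{0,\infty\}$.

It remains to show that $\mathcal T\subset\overline{\mathcal V}$, for then $\overline{\mathcal V}=\overline{\mathcal T}$ is connected. Suppose $\lambda_0=\lambda_u(t)\notin\overline{\mathcal V}$. We may assume $t\notin\{0,t_*\}$. Choose $J$ so that the functions $y_j=w_{J+2j}$ satisfy $y_j(\lambda_0)=\gamma_{\lambda_0}(t_j)$, where $t_j=\tau^{-2j}t_0\to\infty$.

By the theorems of Montel and Hurwitz, $y_j\to\infty$ and $f(y_j)\to0$ uniformly near $\lambda_0$. So $\operatorname{Re}y_j\to-\infty$ there. For large $j$, the difference $y_j-\ell_\lambda(y_{j+1})\in\pi i\mathbb Z$ is constant in $\lambda$, hence zero. Thus $|\operatorname{Im}y_j|\le1$.

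On a smaller disc it follows that $y_j+t_j=O(1)$, and then $y_j+t_j\to0$ by (5). The proof of Lemma 3(a) gives $y_j\equiv\gamma_\lambda(t_j)$ for large $j$. Since $f^{J+2j}$ is locally injective, $e_u(\lambda,t)\equiv\lambda$ near $\lambda_0$. This contradicts Proposition 7 and proves Theorem B. ∎

## 6. Degenerating cycles

In this section $(z_j)_{j\in\mathbb Z}$ is a cycle of $f_\lambda$ of fixed period $n$, with multiplier $|\rho|\le1$.

**Lemma 8.** If $\lambda\to0$, then $n=1$, $z_0\to0$ and $\rho\to-1$.

*Proof.* Pass to a subsequence along which each $z_j$ converges in $\widehat{\mathbb C}$. If $\operatorname{Re}z_j\to+\infty$ along a further subsequence, then $z_{j+1}/\lambda\to1$. By (6) the cycle is then bounded, which is absurd. So the real parts are bounded above.

We have $\rho=\prod_{j=0}^{n-1}\mu(z_j)$, where
$$\mu(z)=\frac{zf'(z)}{f(z)}=\frac{-2z}{e^{2z}-1}.$$
On a half-plane $\operatorname{Re}z\le C$, $|\mu|$ is bounded below, and it tends to $\infty$ at $\infty$ and at the nonzero poles of $f$. So each limit of a $z_j$ is finite and is not a nonzero pole. A nonzero limit would be a nonzero non-repelling periodic point of $E$, contrary to (F3) applied to $E$. Hence all $z_j\to0$.

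Let $Q(z)=2z/(1-e^{-2z})=1+z+\cdots$ and $d_j=z_{j+1}-z_j$. From $z_jz_{j+1}=\frac\lambda2Q(z_j)$ we get
$$\operatorname{Log}(z_{j+2}/z_j)=\operatorname{Log}Q(z_{j+1})-\operatorname{Log}Q(z_j)=d_j(1+o(1)).$$
So $d_j+d_{j+1}=z_{j+2}-z_j=o(d_j)$, and $d_{j+2}=d_j(1+o(1))$. Summing the logarithms over $j=0,2,\dots,2n-2$ gives $0=nd_0(1+o(1))$. Thus $d_0=0$, so $n=1$ and $\rho\to\mu(0)=-1$. ∎

**Lemma 9.** Let $\lambda\to\lambda^*\in\widehat{\mathbb C}\setminus\{0\}$. Suppose that $\lambda^*$ is a vertex or that the cycles are unbounded. Then, along a subsequence and with suitable indexing,
$$w_j-z_j=O(1)\quad\text{for each fixed }j\ge0.$$
In particular, if the cycles are unbounded, then $\lambda^*$ is a vertex.

*Proof.* At a finite vertex all cycles repel, by (F3). So whenever $\lambda^*$ is finite, we may assume that some point of the cycle tends to $\infty$.

Since $|\rho|\le1$, the partial products of $|f'|$ along the forward orbit attain a maximum. Starting there, we index the cycle so that
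$$P_j:=|(f^{j+1})'(z_{-1})|\le1\qquad(j\ge0).$$
Pass to a subsequence along which each $z_j$ converges in $\widehat{\mathbb C}$. We claim that $P_j=o(|z_j|)$. There are three cases.

* If $z_j\to\infty$, this is clear.
* If $z_j$ is bounded and $z_j/\lambda\to0$, then (2) gives $P_j\le1/|f'(z_j)|=O(|z_j|^2/|\lambda|)=o(|z_j|)$.
* Otherwise $\lambda^*$ is finite and $z_j$ has a finite nonzero limit. Let $i>j$ be least with $z_i\to\infty$. By (2), $|f'|$ is bounded below on bounded sets and tends to $\infty$ at poles. So $P_j\le1/|(f^{i-j})'(z_j)|\to0$.

By (2), $|\lambda-z_0|=|\lambda|P_0/(2|z_0|)=o(|\lambda|)$. Hence $z_0\sim\lambda$ and $w_0-z_0=O(P_0)$.

Suppose inductively that $h=w_j-z_j=O(P_j)$. We have the identity
$$f(z_j+h)=\frac{z_{j+1}}{1+\delta},\qquad \delta=\frac{(e^{-2h}-1)f'(z_j)}{2z_{j+1}}.$$
Here $\delta=O(P_{j+1}/|z_{j+1}|)=o(1)$. So $w_{j+1}-z_{j+1}=O(P_{j+1})$. ∎

Fix a component $\Omega$ of period $n$. By (F2) there is a conformal isomorphism $\psi:\{\operatorname{Re}\zeta<0\}\to\Omega$ with $\rho(\psi(\zeta))=e^\zeta$.

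**Lemma 10.** On $\Omega$ we have $\operatorname{Im}\zeta=-2\sum_{j=0}^{n-1}\operatorname{Im}z_j+O(1)$.

*Proof.* By (2), $\rho=\prod_j(-2z_j^2e^{-2z_j}/\lambda)$. Since $|\arg\lambda|<\pi$, it suffices to bound a continuous branch of $\arg z_j$.

The curve $\operatorname{Log}(-\gamma_\lambda)+2k\pi i$ runs from $-\infty$ to $+\infty$ in the strip $|\operatorname{Im}w-2k\pi|\le\pi$. If $\arg z_j$ were unbounded, then $\log(-z_j)$ would cross such a strip along a path in $\Omega$. Lemma 2 would give a parameter with $z_j\in\Gamma$, which is impossible. ∎

**Proposition 11.** Let $\lambda(s)$, $0\le s<\infty$, be a path in $\Omega$ that tends to a vertex $\lambda^*$ and along which $\operatorname{Im}\zeta$ is constant. Then there is an $r$ such that, for large $s$, $\lambda(s)$ bounces $r$ times and $x_r\in R$. In particular $\rho\to0$.

*Proof.* Let $\lambda^*$ have order $m$ and address $v$.

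*Claim.* If $x_0,\dots,x_{r-1}$ tend to $-\infty$ with bounded imaginary parts, then $\operatorname{Im}x_r$ is bounded.

Granting this, $\operatorname{Re}x_r$ tends to $+\infty$ or $-\infty$. In the first case we are done by Lemma 5. In the second we pass to $r+1$. The process stops, since otherwise $|w_{m+2n}|\ge e^{|w_m|}$, whereas Lemma 9 gives $w_{m+2n}-w_m=O(1)$ along a sequence.

To prove the claim, put $M=m+2r$ and $y=x_r=w_M$. Suppose $\limsup\operatorname{Im}y=+\infty$; the case $\liminf\operatorname{Im}y=-\infty$ is symmetric. Choose $b\ge\pi/2$ with $|\operatorname{Im}w_j|\le b$ for $j<M$, and let $\Pi=\{\operatorname{Im}w>b\}$. When $y\in\Pi$, let $G$ be the inverse branch of $f^M$ on $\Pi$ with $G(y)=\lambda$. It omits $0$.

**Step 1: a barrier.** Let $s$ be large and $y\in\Pi$. The lifting rule, applied within the connected set $\Pi\cap\{|w|\ge|y|\}$, shows that $G(y+\xi)\to p_v(\lambda)$ as $\xi\to+\infty$, locally uniformly in $s$.

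For an integer $k>0$, lift the curve $\xi\mapsto G(y+\xi)$, $0<\xi\le\infty$, under $f$ so that the lift ends at $p_{kv}$. As $\xi\to0$, its real part tends to $+\infty$. Continue it along the edges from $p_{kv}$ to $\infty$, where the real part tends to $-\infty$. Call the resulting curve $B_s$.

It depends continuously on $s$. By Lemmas 1 and 4, $|\operatorname{Im}B_s-k\pi|\le C$, with $C$ independent of $s$ and $k$.

For each large $k$, there is a late time interval during which $\operatorname{Im}y$ runs from $k\pi-C-1$ to $k\pi+C+1$ and stays between these values. By Lemma 2, $y\in B_s$ at some time in this interval. Since $y$ has infinite level, it does not lie on an edge. We obtain a sequence $s\to\infty$ along which
$$\operatorname{Im}y\to+\infty,\qquad f(y)=G(y+\xi),\qquad 0<\xi<\infty. \tag{11}$$

**Step 2: returns to the same height.** The function $\widetilde G=1-\lambda/G$ is univalent on $\Pi$, and $\widetilde G(y)=0$. Also
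$$f(z)=G(w)\iff e^{-2z}=\widetilde G(w).$$
So $F(z)=\widetilde G^{-1}(e^{-2z})$ equals $f^{M+1}(z)$ wherever it is defined.

Put $a=|\widetilde G'(y)|$ and $a'=|\widetilde G'(y+\xi)|$. The distance from the ray $y+[0,\infty)$ to $\partial\Pi$ tends to infinity. By Koebe's theorem, eventually $|\widetilde G''/\widetilde G'|\le\frac12$ on this ray. With (11) this gives
$$|e^{-2y}|=|\widetilde G(y+\xi)|\le\xi e^{\xi/2}\min(a,a').$$
Pass to a subsequence along which $\xi$ is bounded or tends to infinity.

If $\xi$ is bounded, then $z=y+O(1)$ implies $e^{-2z}=O(a)$. So $F(z)=y+O(1)$ by the one-quarter theorem.

If $\xi\to\infty$, then eventually
$$|e^{-2z}|\le e^2\xi e^{-3\xi/2}a<\tfrac14e^{-\xi}a\qquad\text{on }D(y+\xi,1),$$
$$|e^{-2z}-e^{-2y}|\le3\xi e^{-\xi/2}a'<\tfrac14a'\qquad\text{on }D(y,e^{-\xi}).$$
By the one-quarter theorem, $F$ maps each of these two discs into the other.

In both cases, for each fixed $i$, the point $F^i(y)\in\Pi$ is defined and has imaginary part $\operatorname{Im}y+O(1)$.

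**Step 3: the contradiction.** For $0\le j\le M$ we have $w_{i(M+1)+j}=f^j\circ G(F^i(y))$. For $j<M$, Lemma 1 and the bound on $\operatorname{Im}w_j$ show that $\operatorname{Im}(f^j\circ G)$ is uniformly bounded on $\Pi$. Therefore
$$\sum_{j=0}^{n(M+1)-1}\operatorname{Im}w_j=n\operatorname{Im}y+O(1)\to\infty.$$
By Lemma 9, along a subsequence the same sum equals $(M+1)\sum_{j=0}^{n-1}\operatorname{Im}z_j+O(1)$. This is bounded by Lemma 10, because $\operatorname{Im}\zeta$ is constant. The claim follows. ∎

## 7. Proofs of Theorems A and C

We first show that $\psi$ extends continuously to the closed half-plane and to $\infty$. Its cluster set at each boundary point is connected, so it suffices to show that it is countable.

Suppose $\psi(\zeta)$ converges to a point that is not a vertex. By Lemmas 8 and 9, the cycles stay bounded and $\rho$ stays away from $0$. By Lemma 10, $\zeta$ is bounded. So the cluster set at $\infty$ consists of vertices. Hence $\psi(\infty)$ exists and is a vertex; it is the virtual center.

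The pairs $(\psi(\zeta),z_0(\zeta))$ lie in one irreducible component $X$ of the analytic curve $f_\lambda^n(z)=z$, taken in the open set where $f_\lambda^n(z)$ is holomorphic. The function $(f_\lambda^n)'(z)$ is not constant on $X$, so it equals $e^{i\theta}$ at only countably many points. By Lemma 9, every cluster value of $\psi$ at $i\theta$ is $0$, a vertex, or the projection of one of these points. So $\psi(i\theta)$ exists.

**Proof of Theorem A.** Let $\mathbf k=v\,c_00\cdots c_{r-1}0$ be an admissible formal kneading sequence. By Proposition 7, the vertex $\lambda_v$ exists and Lemma 6 applies to it. The parameters $\lambda(Y)$, for large $Y\in R$, form a connected set. By Lemma 5 they lie in a single component $\Omega_{\mathbf k}$, whose kneading sequence is $\mathbf k$.

Now let $\Omega$ be any component. The ray $\psi(-s)$ tends to its virtual center. By Theorem B this is $\lambda_v$ for an admissible $v$. By Proposition 11, the parameters far along the ray bounce $r$ times and have $x_r\in R$. The numbers $c_i$ in (8) are constant there, by continuity.

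By the uniqueness in Lemma 6, these parameters eventually equal $\lambda(x_r)$. So $\Omega=\Omega_{\mathbf k}$ with $\mathbf k=v\,c_00\cdots c_{r-1}0$, and its virtual center is $\lambda_v$. ∎

**Proof of Theorem C.** Apply Proposition 11 to the path $\psi(x+i\theta)$, $x\uparrow0$. Along it $|\rho|\to1$, so $\psi(i\theta)$ is not a vertex. In particular it is finite and differs from $\psi(\infty)$. By Lemma 8, it can be $0$ only if $n=1$. When it is nonzero, the cycles stay bounded by Lemma 9, and they accumulate on an indifferent cycle.

Next, if $\psi(i\theta)\ne0$ and $e^{i\theta}\neq1$, then $\psi(i\theta)\in\overline{\mathcal V}$. Otherwise $\{w_j\}$ is normal on a disc about $\psi(i\theta)$ on which the cycle continues holomorphically. By Vitali's theorem, $w_{jn}$ converges on this disc to a point $z(\lambda)$ of the cycle. On the nonempty open set where the cycle repels, this forces $w_{jn}(\lambda)=z(\lambda)$ for some $j$ depending on $\lambda$. So $w_{jn}\equiv z$ for some $j$, contrary to (F2).

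Finally, suppose $\psi(i\theta_1)=\psi(i\theta_2)=\lambda_0$ with $\theta_1\ne\theta_2$. The semicircle from $i\theta_1$ to $i\theta_2$ maps to a Jordan curve $J\subset\Omega\cup\{\lambda_0\}$. By (F3), parameters in $\mathcal T$ have only repelling cycles. So $J$ misses $\mathcal T$.

The two pieces of $\Omega\setminus J$ lie on opposite sides of $J$. By Schwarz reflection, $\psi$ is not constant on any boundary interval. So each side contains a point $\psi(i\theta)\ne0$ with $e^{i\theta}\ne1$, and hence a point of $\mathcal V\subset\mathcal T$. This contradicts the connectedness of $\mathcal T$.

Thus $\psi$ is injective on the boundary, and $\Omega$ is a Jordan domain. The remaining assertions follow from Theorem A, since the virtual center is finite exactly when the stem is nonempty. ∎
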